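# Shape Dependence of the Electron *g* Tensor in CdSe Nanostructures: A General Formula and Sharp Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

The conduction-electron *g* tensor of a nanocrystal of arbitrary shape is derived in the eight-band Kane model with a general surface boundary condition. Shape enters through two tensors, both obtained from a spinless scalar problem. For a hard wall the formula is exact at all sizes and spin-orbit strengths. For a general surface we prove that, to leading order in the confinement energy, the *g* factor of every smooth convex nanocrystal lies between the normal and in-plane values of a flat platelet with the same confinement energy. Cylinders and cuboids are solved explicitly. The resulting *g* tensor is analytic in the aspect ratio, and at leading order a cubic-lattice cylinder is isotropic at exactly one aspect ratio, between 0.92 and 1.18. The discontinuity and the isotropic interval reported in early tight-binding work are therefore not shape effects of the conduction ground state in this model.

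## I. Introduction

Electron spins in colloidal semiconductor nanocrystals stay coherent for nanoseconds, and their precession measures the Landé *g* factor accurately. CdSe samples often show more than one precession frequency [1]. Because these crystals are elongated, shape was an early candidate for the explanation.

Schrier and Whaley [2] addressed this with tight-binding calculations that were first order in the spin-orbit coupling. They reported a jump in the *g* factor at an aspect ratio near 1.3, followed by an isotropic interval extending to about 2. Chen and Whaley [3] used a gauge-invariant, nonperturbative method and assigned two measured values to the components of an anisotropic tensor. Chen [4] could not identify a simple scaling with aspect ratio. Later atomistic calculations by Tadjine, Niquet and Delerue [5], and by Kahraman and Bulutay [6], found that the *g* factor is set mainly by the energy gap, with little dependence on shape.

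The analytical theory is built on the Kane model. Ivchenko, Kiselev and Rössler [7] solved wells, wires and spheres and identified an interface contribution. Rodina, Efros and Alekseev [8] derived the corresponding surface term for bare nanocrystals, but restricted themselves to spheres because other shapes lead to cumbersome multiband wavefunctions. Semina, Golovatenko and Rodina [9] gave an isotropic formula that reproduces the tight-binding data for spheres. Finite rods and disks have been treated numerically and by approximate current-loop models [10,11]. Ref. [12] is a recent review. To our knowledge, this literature contains no reduction of the tensor to a scalar problem for general three-dimensional shapes, and no bound on how far shape can move it.

In this work we obtain both. The model is that of Ref. [8]. The new results are the general formula (8), the inequality (15) with its consequence (16), and the finite-rod solution (19)–(22).

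## II. Theory

### A. Single-particle Hamiltonian

We set $\hbar^2/2m_0=1$, so that 1 eV$^{-1}$ corresponds to 0.0381 nm². The nanocrystal occupies a bounded connected region $\Omega$ with outward normal $\mathbf n$. Volume and surface integrals are written $\int$ and $\oint$, and repeated Cartesian indices are summed. For a field $B$ along the unit vector $\mathbf b$, let

$$\beta=\mu_BB,\qquad \boldsymbol\pi=-i\nabla+\beta\mathbf a,\qquad \nabla\times\mathbf a=\mathbf b .$$

The conduction spinor $u$ and the vector of valence spinors $\mathbf v$ have energy

$$\mathcal E=\int\Big[\alpha|\boldsymbol\pi u|^2+2P\,\mathrm{Re}\,\mathbf v^\dagger\!\cdot\boldsymbol\pi u+\mathbf v^\dagger(H_v+\beta\,\mathbf b\cdot\mathbf Z)\mathbf v+\tfrac12g^*\beta\,u^\dagger\boldsymbol\sigma\cdot\mathbf b\,u\Big]+\kappa\oint|u|^2 . \tag{1}$$

Here $P^2$ is the Kane energy, and $\alpha$ and $g^*$ account for remote bands. $H_v$ equals $-E_g$ on $\Gamma_8$ and $-E_g-\Delta$ on $\Gamma_7$. We treat the lattice as cubic until Sec. IV B.

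The valence Zeeman operator is $\mathbf Z=\frac12g_0\boldsymbol\sigma+g_L\mathbf I$, with $(I_l)_{jk}=-i\epsilon_{ljk}$. We allow any $g_L\ge0$; Ref. [7] has $g_L=0$ and Ref. [8] has $g_L=1$. The surface parameter $\kappa>0$ is $-1/Ta_0$ in the notation of Ref. [8]. The hard wall is $\kappa=\infty$.

With $r_8=1/(E+E_g)$ and $r_7=1/(E+E_g+\Delta)$, the valence resolvent is

$$(E-H_v)^{-1}=r+d\,\mathbf I\cdot\boldsymbol\sigma,\qquad r=\frac{2r_8+r_7}{3},\quad d=\frac{r_8-r_7}{3}. \tag{2}$$

Define $t=\alpha+P^2r$, $s=P^2d$ and the surface length $\ell=t/\kappa$. We assume $t>2s$, which holds in CdSe at all energies of interest.

Eliminate $\mathbf v=P(r+d\,\mathbf I\cdot\boldsymbol\sigma)\boldsymbol\pi u$ and integrate the spin-orbit term by parts, using $\boldsymbol\pi\times\boldsymbol\pi=-i\beta\mathbf b$. Through first order in $\beta$, the levels are the energies at which the following form has a null vector:

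$$Q=\int\big(t|\boldsymbol\pi u|^2-E|u|^2\big)+\oint\big[\kappa|u|^2+s\,u^\dagger\boldsymbol\sigma\cdot(\mathbf n\times\boldsymbol\pi)u\big]+\beta\int\big[\tfrac12(g^*-2s)u^\dagger\boldsymbol\sigma\cdot\mathbf b\,u+\mathbf v^\dagger\mathbf b\cdot\mathbf Z\,\mathbf v\big]. \tag{3}$$

The combination $g^*-2s$ is Roth's bulk *g* factor at energy $E$ [13]. By Eq. (2), the gradient terms of $Q$ at zero field are together at least $(t-2s)\int|\nabla u|^2$.

### B. *g* tensor of the lowest conduction doublet

By first-order perturbation theory, $\frac12\boldsymbol\sigma\cdot\mathbf g\cdot\mathbf b$ is the matrix, within the zero-field Kramers doublet, of

$$Q'=\int\big[\tfrac12(g^*-2s)u^\dagger\boldsymbol\sigma\cdot\mathbf b\,u+\mathbf v^\dagger\mathbf b\cdot\mathbf Z\,\mathbf v\big]+2t\,\mathrm{Re}\!\int(-i\nabla u)^\dagger\!\cdot\mathbf a\,u+s\oint u^\dagger\boldsymbol\sigma\cdot(\mathbf n\times\mathbf a)u, \tag{4}$$

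divided by the norm $-\partial Q/\partial E=\int(|u|^2+|\mathbf v|^2)$.

Let $f>0$ be the normalized ground state of the spinless problem

$$-\nabla^2f=\lambda f,\qquad f+\ell\,\partial_nf=0\ \text{ on }\partial\Omega .$$

We choose the gauge $\mathbf a=\frac12\mathbf b\times\mathbf x+\nabla\chi$ that minimizes $\int f^2a^2$. This is the London gauge familiar from the theory of diamagnetism:

$$\nabla\cdot(f^2\mathbf a)=0,\qquad \mathbf n\cdot\mathbf a=0\ \text{ on }\partial\Omega . \tag{5}$$

Since $\mathbf a$ is linear in $\mathbf b$, we can define the tensors

$$K_{ij}=\int\partial_if\,\partial_jf,\qquad \mathbf J=(\mathrm{tr}\,\mathbf K)\mathbf 1-\mathbf K,\qquad \mathbf c\cdot\boldsymbol\Sigma\cdot\mathbf b=\oint f^2\,\mathbf c\cdot(\mathbf n\times\mathbf a). \tag{6}$$

We first evaluate Eq. (4) on $u=f\xi$, with $\xi$ a constant unit spinor, and control the error in Sec. II C. The term proportional to $t$ vanishes because $f$ is real. With $\mathbf k=\nabla f$ we have $\mathbf v=-iP(r\mathbf k-id\,\mathbf k\times\boldsymbol\sigma)\xi$, and the Pauli algebra gives

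$$\begin{aligned}|\mathbf v|^2&=P^2(r^2+2d^2)k^2,\\ \mathbf v^\dagger\boldsymbol\sigma\mathbf v&=P^2\xi^\dagger\big[r^2k^2\boldsymbol\sigma-2d^2\mathbf k(\mathbf k\cdot\boldsymbol\sigma)\big]\xi,\\ \mathbf v^\dagger\mathbf I\mathbf v&=2P^2\xi^\dagger\big[rd\,k^2\boldsymbol\sigma-d(r-d)\mathbf k(\mathbf k\cdot\boldsymbol\sigma)\big]\xi.\end{aligned} \tag{7}$$

Collecting terms,

$$\boxed{\ \mathbf g=g_n\mathbf 1+As\,(\gamma\,\mathbf J+2\boldsymbol\Sigma)\ } \tag{8}$$

where

$$A^{-1}=1+P^2(r^2+2d^2)\,\mathrm{tr}\,\mathbf K,\qquad \gamma=2g_0d+4g_L(r-d)>0,$$

$$g_n=A\big\{g^*-2s+P^2\,\mathrm{tr}\,\mathbf K\,[g_0(r^2-2d^2)+4g_Ld^2]\big\}.$$

For a sphere of radius $R$, $\boldsymbol\Sigma=\frac{4\pi}3R^3f(R)^2\mathbf 1$, which recovers the surface term of Refs. [7,8]. Setting $g_L=0$ and dropping $d^2$ recovers Eq. (5) of Ref. [9].

### C. Accuracy of the formula

**Hard wall.** For $\ell=0$ the surface terms of Eq. (3) vanish, so $f\xi$ is the exact lowest doublet. Equation (8) then holds exactly for every shape, size and $\Delta$, with $\boldsymbol\Sigma=0$ and $\mathrm{tr}\,\mathbf K=\lambda=E/t$. In particular, $g_n$ depends on $E$ alone.

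For $\ell>0$, write $u=f\xi+\delta u$ with $\int f\,\delta u=0$. After one integration by parts, the part of the $t$ term in Eq. (4) that is linear in $\delta u$ contains the factor $f\nabla\cdot\mathbf a+2\mathbf a\cdot\nabla f$. This factor and the accompanying surface term both vanish by Eq. (5). The gauge thus removes the largest contribution of $\delta u$, and two further regimes follow.

**Large smooth crystals, any $\Delta$.** Fix a smooth shape of size $D$, rescale it to unit size, and put $\varepsilon=\ell/D$. The function $\psi=f\chi$ satisfies

$$(-\nabla^2-\lambda)\psi=(\mathbf b\times\mathbf x)\cdot\nabla f,\qquad \psi+\varepsilon\,\partial_n\psi=-\tfrac12\varepsilon f\,\mathbf n\cdot(\mathbf b\times\mathbf x)\ \text{ on }\partial\Omega .$$

Standard elliptic estimates on smooth domains are uniform in $\varepsilon$. Hence $f$ and $\psi$ differ from their hard-wall limits by $O(\varepsilon)$, as do their derivatives.

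At distance $h$ from the surface, Hopf's lemma gives $f\ge c(\varepsilon+h)$. The boundary conditions give $f\nabla\psi-\psi\nabla f=O((\varepsilon+h)^2)$. Therefore $\mathbf a$ is uniformly bounded. On the surface, $f$ and its tangential gradient are $O(\varepsilon)$.

Let $\|\delta u\|_*^2=\int(|\nabla\delta u|^2+|\delta u|^2)+\varepsilon^{-1}\oint|\delta u|^2$. As $\varepsilon\to0$, the zero-field form $Q$ increases to the hard-wall form, which has a gap above its lowest doublet. Thus $Q[\delta u]\ge c\|\delta u\|_*^2$ for small $\varepsilon$. Testing the eigenvalue equation against $\delta u$ gives

$$Q[\delta u]=-s\oint\delta u^\dagger\,\boldsymbol\sigma\cdot\big(\mathbf n\times(-i\nabla f)\big)\xi=O(\varepsilon^{3/2})\|\delta u\|_* .$$

It follows that $\|\delta u\|_*=O(\varepsilon^{3/2})$ and $(\oint|\delta u|^2)^{1/2}=O(\varepsilon^2)$.

The conduction and surface terms of Eq. (4) therefore change by $O(\varepsilon^3)$. The valence terms, which carry a factor $D^{-2}$, change by $O(D^{-7/2})$. So Eq. (8) holds with error $O(D^{-3})$, to all orders in $\Delta$.

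Inserting $f=-\ell\,\partial_nf$ in Eq. (6), we obtain to the same accuracy

$$\boldsymbol\Sigma=\ell^2\lambda\,\mathbf S,\qquad \lambda\,\mathbf c\cdot\mathbf S\cdot\mathbf b=\oint(\partial_nf)^2\,\mathbf c\cdot(\mathbf n\times\mathbf a), \tag{9}$$

where $f$ and $\mathbf a$ are now the hard-wall solutions. The dimensionless tensor $\mathbf S$ depends only on shape.

**First order in $\Delta$, any $\ell$.** This regime is the counterpart of the approximation in Ref. [2], and it allows edges. Now $\delta u=O(\Delta)$, so the orbital and surface terms are correct up to $O(\Delta^2)$. By time reversal, $\delta u=i\boldsymbol\sigma\cdot\mathbf w\,\xi$ at first order, with $\mathbf w$ real. This leaves the norm unchanged and only rotates the spin expectation, which a change of doublet basis undoes.

For $g_L=0$, Eq. (8) is therefore exact through first order in $\Delta$. For $g_L\ne0$ the valence term has one further correction. It is $O(D^{-7/2})$ by the estimate above, which also applies to cylinders and cuboids.

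### D. Surface tensor of a convex crystal

Let $\Omega$ be smooth and convex, and take $\ell=0$ in $f$ and $\mathbf a$. Both $f$ and $\psi$ are smooth and vanish on the surface, where $\partial_nf\neq0$. Hence $\chi=\psi/f$ and $\mathbf a$ are smooth up to the surface.

We use the theorem of Brascamp and Lieb [14] that the logarithm of the Dirichlet ground state of a convex domain is concave. It states that

$$C_{ij}=\partial_if\,\partial_jf-f\,\partial_i\partial_jf=-f^2\partial_i\partial_j\ln f$$

is positive semidefinite.

The eigenvalue equation gives $\partial_iC_{ij}=0$. Also $\int C_{ij}=2K_{ij}$, and $C_{ij}=(\partial_nf)^2n_in_j$ on the surface. For any smooth vector field $\mathbf X$ we therefore have the Rellich identity [15]

$$\oint(\partial_nf)^2\,\mathbf n\cdot\mathbf X=\int C_{ij}\,\partial_iX_j . \tag{10}$$

On matrix fields, define the positive semidefinite product $(U,V)=\int C_{ij}U_{ik}V_{jk}$. Put

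$$M_{ik}=\partial_ia_k,\qquad N=M^{T},\qquad F^{\mathbf b}_{ik}=\epsilon_{ikl}b_l .$$

The condition $\nabla\times\mathbf a=\mathbf b$ reads $M-N=F^{\mathbf b}$. Equation (10) with $\mathbf X=\mathbf a\times\mathbf c$, and a contraction of the two $\epsilon$ symbols, give respectively

$$\lambda\,\mathbf c\cdot\mathbf S\cdot\mathbf b=(M,F^{\mathbf c}),\qquad (F^{\mathbf b},F^{\mathbf c})=2\,\mathbf c\cdot\mathbf J\cdot\mathbf b . \tag{11}$$

To constrain $M$ we use an argument of Bochner–Reilly type [16], applied one derivative higher than usual. The tensor $T_{ijk}=\partial_i\partial_ja_k=\partial_i\partial_j\partial_k\chi$ is fully symmetric. Equation (5) can be written as $\partial_ka_k+a_k\partial_k\ln f^2=0$. Apply $\partial_i\partial_j$ to it, multiply by $f^2/2$, and use Eq. (5) again in the last term:

$$\tfrac12\partial_k(f^2T_{ijk})=M_{ik}C_{kj}+M_{jk}C_{ki}+\partial_k(a_kC_{ij}).$$

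Multiply by $M_{ij}$ and integrate by parts. There are no surface terms, since $f=0$ and $\mathbf n\cdot\mathbf a=0$ on the surface. We obtain

$$-\tfrac12\int f^2T_{ijk}T_{ijk}=(N,N)+(M,N)-\int C_{ij}a_kT_{ijk}. \tag{12}$$

Next take $\mathbf X=(\mathbf a\cdot\nabla)\mathbf a$ in Eq. (10). Since $\mathbf a$ is tangent to the surface, $\mathbf n\cdot\mathbf X=-\mathrm{II}(\mathbf a,\mathbf a)$. Here II is the second fundamental form, which is nonnegative for a convex body. Thus

$$-\oint(\partial_nf)^2\,\mathrm{II}(\mathbf a,\mathbf a)=(M,N)+\int C_{ij}a_kT_{ijk}. \tag{13}$$

Adding Eqs. (12) and (13) cancels the term of unknown sign:

$$(N,N)+2(M,N)=-\tfrac12\int f^2T_{ijk}T_{ijk}-\oint(\partial_nf)^2\,\mathrm{II}(\mathbf a,\mathbf a)\le0. \tag{14}$$

As a check, a sphere has $M=-N=F^{\mathbf b}/2$ and $T=0$, and both sides equal $-\lambda/3$.

Substituting $N=M-F^{\mathbf b}$ and completing the square gives

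$$\big\|M-\tfrac23F^{\mathbf b}\big\|\le\tfrac13\big\|F^{\mathbf b}\big\| .$$

Write $J_{\mathbf b}=\mathbf b\cdot\mathbf J\cdot\mathbf b$. The Cauchy–Schwarz inequality and Eq. (11) then bound every element of $\mathbf S$:

$$\big|\mathbf c\cdot(\lambda\mathbf S-\tfrac43\mathbf J)\cdot\mathbf b\big|\le\tfrac23\sqrt{J_{\mathbf b}J_{\mathbf c}} .$$

In particular,

$$\boxed{\ \tfrac23J_{\mathbf b}\le\lambda\,\mathbf b\cdot\mathbf S\cdot\mathbf b\le2J_{\mathbf b}\ } \tag{15}$$

## III. Results

### A. Convex nanocrystals

The Zeeman splitting is $\mu_BB\,|\mathbf g\cdot\mathbf b|$. If the bulk *g* factor is nonzero, then $|\mathbf g\cdot\mathbf b|$ agrees with the magnitude of $g(\mathbf b)=\mathbf b\cdot\mathbf g\cdot\mathbf b$ up to $O(D^{-4})$. Because $\mathbf K$ is positive definite, $0<J_{\mathbf b}<\lambda$. Equations (8), (9) and (15) now give our main result.

*For every smooth convex shape, every field direction and every $\Delta$,*

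$$\boxed{\ g_n(E)\ \le\ g(\mathbf b)\ \le\ g_n(E)+As\,(\gamma+4\ell^2)\,\frac{E}{t}\ } \tag{16}$$

*up to a shape-dependent remainder $O(D^{-3})$. For a hard wall the inequalities hold with no remainder, for every size and every connected shape.*

The two ends are the normal and in-plane *g* factors of a flat platelet. Section III C shows that flat cylinders approach both, so the interval cannot be narrowed.

For CdSe we take the parameters of Ref. [8]: $P^2=19.0$ eV, $E_g=1.839$ eV, $\Delta=0.42$ eV, $\alpha=-1.07$ and $g^*=1.96$. Near the band edge, $g_n\approx0.68+2.0\,E/\mathrm{eV}$. For a hard wall at $E=0.6$ eV, the full width of the interval is 0.044 for $g_L=1$ and 0.002 for $g_L=0$. Within the model, this proves the near universality observed in Refs. [5,6] and gives it an optimal error bar.

The surface value $1/\kappa=0.6$ Å used in Ref. [8] gives $\ell=0.52$ nm at the band edge. The width is then about $2.2\,E/\mathrm{eV}$, comparable to the whole confinement shift. Universality across all shapes therefore requires a small $\ell$. Spheres ($\mathbf S=\frac23\mathbf 1$) and long wires ($\mathbf S=\mathbf 1$) nevertheless stay close to each other, since they differ by only one sixth of the range of $\mathbf S$.

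### B. Dots

The term $\frac12\mathbf b\times\mathbf x$ of $\mathbf a$ contributes exactly $\mathbf J$ to $\lambda\mathbf S$, by Eq. (11). Integrating the remainder by parts on the surface,

$$\mathbf c\cdot(\lambda\mathbf S-\mathbf J)\cdot\mathbf b=-\oint\chi\;\mathbf c\cdot\big[\mathbf n\times\nabla(\partial_nf)^2\big].$$

Both factors vanish for a sphere. Hence $\lambda\mathbf S=\mathbf J$ through first order in any smooth deformation.

A spheroid of aspect ratio $\eta$ has radius $R[1+\delta P_2(\cos\theta)]$ to first order, with $\delta=\frac23(\eta-1)$. Adding a term $j_2(\pi|\mathbf x|/R)P_2$ to restore the boundary condition gives $\partial_nf\propto1-(\pi^2/3-1)\delta P_2$. Equation (10) gives $2K_{ij}=\oint(\partial_nf)^2n_ix_j$, from which $(K_{zz}-K_{xx})/\lambda=-\frac2{15}(\pi^2-3)\delta$. With $\parallel$ and $\perp$ referring to the symmetry axis,

$$g_\perp-g_\parallel=-\tfrac{4}{45}(\pi^2-3)\,As\,(\gamma+2\ell^2)\,\lambda\,(\eta-1), \tag{17}$$

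to leading order in $1/D$ and $\eta-1$.

### C. Rods and platelets

For a cylinder of radius $R$ and length $L$, $\boldsymbol\Sigma$ can be found for any $\ell$. Here $f=f_1(x,y)f_2(z)$ and $\lambda=\lambda_1+\lambda_2$. Symmetry makes the tensor diagonal. For an axial field $\chi=0$, and normalizing the Bessel function $f_1$ gives

$$\Sigma_\parallel=\pi R^2f_1(R)^2=\frac{\ell^2\lambda_1}{1+\ell^2\lambda_1}. \tag{18}$$

For a field along $x$, let $f_1\phi_m$ be the normalized excited modes of the cross section, with eigenvalues $\lambda_1+\omega_m$. Let $f_2\theta_n$ be the axial modes, with eigenvalues $\lambda_2+\nu_n$. Then

$$\nabla\cdot(f^2\nabla\phi_m)=-\omega_mf^2\phi_m,\qquad \partial_n\phi_m=0,$$

and likewise for $\theta_n$. Expand $y=\sum y_m\phi_m$ and $z=\sum z_n\theta_n$. The oscillator strengths $p_m=\omega_my_m^2$ and $q_n=\nu_nz_n^2$ each sum to one. The field

$$\mathbf a=\sum_{m,n}y_mz_n\frac{\omega_m\phi_m\nabla\theta_n-\nu_n\theta_n\nabla\phi_m}{\omega_m+\nu_n}$$

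has curl $\nabla y\times\nabla z=\hat{\mathbf x}$ and satisfies Eq. (5) term by term.

To evaluate Eq. (6) we need the integral $B_m=\oint f_1^2\phi_mn_y$ around the cross section. Integrating $\int f_1^2\partial_y\phi_m=\omega_my_m$ by parts, and applying Green's identity to $\partial_yf_1$ and $f_1\phi_m$, we find

$$B_m-2\int f_1\phi_m\partial_yf_1=\omega_my_m,\qquad -2\omega_m\int f_1\phi_m\partial_yf_1=h_1B_m .$$

Here $h_1=2(\ell^{-2}+\lambda_1-1/\ell R)>0$ is the surface value of $-(\ln f_1^2)''$. Thus $B_m=\omega_m^2y_m/(\omega_m+h_1)$.

The end faces are treated in the same way, with $h_2=2(\ell^{-2}+\lambda_2)$. Writing $\langle\cdot\rangle$ for the average with weights $p_mq_n$,

$$\Sigma_\perp=\left\langle\frac1{\omega+\nu}\left(\frac{\omega^2}{\omega+h_1}+\frac{\nu^2}{\nu+h_2}\right)\right\rangle . \tag{19}$$

The same formula gives each principal value for a cuboid, using the two intervals perpendicular to the field and the interval form of $h$ for both.

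Now let $\ell\to0$. The summand of Eq. (19) is positive and is bounded by that of

$$\Big\langle\frac{\omega}{\omega+h_1}\Big\rangle+\Big\langle\frac{\nu}{\nu+h_2}\Big\rangle=\oint f^2(yn_y+zn_z).$$

Divided by $\ell^2$, this sum tends to its termwise limit $\frac12\langle\omega+\nu\rangle$, because $\langle\omega\rangle=4K_{yy}$ and $\langle\nu\rangle=4K_{zz}$ for a hard wall. The limit of Eq. (19) may therefore be taken term by term:

$$\lambda S_\perp=\frac12\left\langle\frac{\omega^2+\nu^2}{\omega+\nu}\right\rangle,\qquad \lambda S_\parallel=\lambda_1=\tfrac12\langle\omega\rangle . \tag{20}$$

It follows that $J_{xx}\le\lambda S_\perp\le2J_{xx}$, so Eq. (15) also holds for these shapes with edges. As $R/L\to\infty$ we have $S_\parallel\to0$, $J_{zz}/\lambda\to0$, $S_\perp\to2$ and $J_{xx}/\lambda\to1$. These are the two ends of Eq. (16).

In terms of the Bessel zeros $j_{01}$ and $j_{1m}$, the hard-wall modes have

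$$\omega_m=\frac{j_{1m}^2-j_{01}^2}{R^2},\quad p_m=\frac{8j_{01}^2j_{1m}^2}{(j_{1m}^2-j_{01}^2)^3},\quad \nu_n=\frac{\pi^2(4n^2-1)}{L^2},\quad q_n=\frac{256n^2}{\pi^2(4n^2-1)^3}.$$

Put $\eta=L/2R$ and $e_m=\omega_mL^2/\pi^2$. Summing over $n$ by partial fractions gives $\lambda(S_\perp-S_\parallel)=\pi^2\Phi(\eta)/L^2$, where

$$\Phi=\frac{L^2}{2\pi^2}\left\langle\nu\,\frac{\nu-\omega}{\nu+\omega}\right\rangle=\frac{16}\pi\sum_mp_m\frac{\sqrt{e_m-1}}{e_m}\coth\frac{\pi\sqrt{e_m-1}}2-2 . \tag{21}$$

The first form shows that $\Phi$ decreases strictly from $2$ to $-2$ as $\eta$ increases. The second converges rapidly, since $p_1=0.964$, and its zero is at $\eta=1.18$.

**Table I.** Surface tensor of a cylinder, evaluated by hand from Eq. (20) and the leading terms of Eq. (21).

| $\eta$ | 0 | 0.5 | 1 | 1.18 | 1.3 | 2 | 4 | $\infty$ |
|---|---|---|---|---|---|---|---|---|
| $S_\parallel$ | 0 | 0.37 | 0.70 | 0.77 | 0.80 | 0.90 | 0.97 | 1 |
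| $S_\perp-S_\parallel$ | 2 | 0.79 | 0.08 | 0.00 | −0.03 | −0.07 | −0.035 | 0 |

Including the term in $\mathbf J$, the leading-order anisotropy is

$$g_\perp-g_\parallel=\frac{\pi^2As}{L^2}\left[\gamma\Big(1-\frac{\eta^2}{\eta_0^2}\Big)+2\ell^2\Phi(\eta)\right],\qquad \eta_0=\frac{\pi}{\sqrt2\,j_{01}}=0.92 . \tag{22}$$

The surface term here is first order in $\Delta$, as explained in Sec. II C. At this order the coefficients take their band-edge values, and the bracket is strictly decreasing in $\eta$. A cylinder is therefore isotropic at exactly one aspect ratio. That ratio moves from 0.92 for a hard wall to 1.18 when the surface term dominates.

## IV. Discussion

### A. The proposed shape-controlled discontinuity

#### 1. Relation to the band-edge wavefunction

The positive ground state $f$ is nondegenerate for every connected shape. Stretching the crystal along one axis is equivalent to changing the coefficients analytically on a fixed domain. Analytic perturbation theory [17] then makes $f$, $E$, $\mathbf a$ and Eq. (8) analytic in the aspect ratio. This statement is exact for a hard wall, and it holds through first order in $\Delta$ for any $\ell$. It covers the hexagonal rods of Ref. [2].

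The *g* tensor therefore cannot jump. Nor can it be isotropic over an interval of aspect ratios without being isotropic at all of them.

This does not show that the numerical results of Ref. [2] are wrong for the Hamiltonian used there. The reported jump coincides with a change in the orbital composition of the band-edge states. That suggests a reordering of levels, possibly involving surface states absent from Eq. (1), but we have not tested this interpretation.

Table I offers a reason for an apparently isotropic interval. At $\eta=1$, 1.3 and 2, the surface anisotropy is at most 4% of its platelet value at the same confinement energy.

#### 2. Connection to measurements of multiple *g* factors

Dots of radius 25 Å and aspect ratio 1.20 show *g* factors of 1.565 and 1.83 [1,2]. For these dots $E\approx0.3$ eV, $\lambda\approx1.1$ nm$^{-2}$ and $\ell\approx0.44$ nm. Equation (17) then gives a shape anisotropy of about 0.025.

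This is only an estimate, because $\ell\sqrt\lambda\approx0.45$ is not very small. It is nonetheless ten times below the observed separation. It argues against shape as the origin of the second frequency, and it is consistent with the assignment of that frequency to surface-localized electrons by Hu et al. [18].

### B. Extensions

The hard-wall solution extends to wurtzite. For any $k$-independent $H_v$, time reversal makes the symmetric part of the resolvent (2) independent of spin. The antisymmetric part integrates to zero at zero field. The doublet is therefore still $f\xi$, with an anisotropic mass in the equation for $f$, and analyticity is retained.

The term $-2s$ becomes $-2\,\mathrm{diag}(s_x,s_x,s_z)$. For isotropic $P$ and a crystal field $\Delta_{cr}$, inverting $E-H_v$ gives $s_z/s_x=1+\Delta_{cr}/(E_g+E)$, with $E_g$ measured from $\Gamma_9$. For $\Delta_{cr}=25$ meV this adds about 0.017 to $g_\perp-g_\parallel$.

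If cross terms between crystal field and confinement are dropped, this offset is a constant. By Eq. (20), the rest of the anisotropy at fixed $R$ is a strictly convex function of $L^{-2}$ for $\ell>0$, and a linear one for $\ell=0$. A wurtzite cylinder then has at most two isotropic lengths.

Our results have several limits:

- Equation (1) omits remote-band dispersion of the valence band, dangling-bond states and electron-hole exchange.
- We assumed the same positive $\kappa$ on all facets. Its value is uncertain, since Ref. [9] describes the same data as Ref. [8] with a hard wall.
- For $\ell>0$, Eq. (16) controls the leading size correction only, so it is a rough guide for the smallest crystals. Equations (18) and (19) are available there for cylinders and cuboids.
- The factor 2 in Eq. (15) is optimal, but we do not know whether 2/3 is. The solved cases suggest that it could be raised to 1, which would not change Eq. (16).

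## V. Summary

We have reduced the electron *g* tensor of an arbitrarily shaped Kane-model nanocrystal to two tensors of a spinless problem. The reduction is exact for a hard wall. For a general surface it has a controlled error, either at large size or at first order in the spin-orbit coupling.

Log-concavity of the ground state confines the leading-order *g* factor of all smooth convex shapes to an interval whose ends are set by the flat platelet. For rods, the dependence on aspect ratio is analytic and explicit. Isolated isotropic points take the place of the discontinuity and isotropic interval proposed in Ref. [2].

## References

1. J. A. Gupta, D. D. Awschalom, Al. L. Efros, and A. V. Rodina, Phys. Rev. B **66**, 125307 (2002).
2. J. Schrier and K. B. Whaley, Phys. Rev. B **67**, 235301 (2003).
3. P. Chen and K. B. Whaley, Phys. Rev. B **70**, 045311 (2004).
4. P. Chen, arXiv:cond-mat/0503042.
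5. A. Tadjine, Y.-M. Niquet, and C. Delerue, Phys. Rev. B **95**, 235437 (2017).
6. M. Kahraman and C. Bulutay, arXiv:2009.08055.
7. E. L. Ivchenko and A. A. Kiselev, Sov. Phys. Semicond. **26**, 827 (1992); A. A. Kiselev, E. L. Ivchenko, and U. Rössler, Phys. Rev. B **58**, 16353 (1998).
8. A. V. Rodina, Al. L. Efros, and A. Yu. Alekseev, Phys. Rev. B **67**, 155312 (2003).
9. M. A. Semina, A. A. Golovatenko, and A. V. Rodina, arXiv:2011.11041.
10. X. W. Zhang et al., Eur. Phys. J. B (2006), doi:10.1140/epjb/e2006-00276-8.
11. J. van Bree, A. Yu. Silov, M. L. van Maasakkers, C. E. Pryor, M. E. Flatté, and P. M. Koenraad, Phys. Rev. B **93**, 035311 (2016).
12. A. V. Rodina, M. A. Semina, and E. L. Ivchenko, Phys. Solid State **67**, No. 11 (2025), arXiv:2511.02956.
13. L. M. Roth, B. Lax, and S. Zwerdling, Phys. Rev. **114**, 90 (1959).
14. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
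15. F. Rellich, Math. Z. **46**, 635 (1940).
16. R. C. Reilly, Indiana Univ. Math. J. **26**, 459 (1977).
17. T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966), Chap. VII.
18. R. Hu et al., J. Phys. Chem. Lett. **10**, 3681 (2019).
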